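\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[top=29mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\newcommand{\lcm}{\mathop{\mathrm{lcm}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Automorphisms with large orders]{Automorphisms of quasigroups and Steiner triple systems with large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphism of a group of order $n>1$ has order less than $n$. For quasigroups, Steiner triple systems and one-factorizations on $n$ points, McKay, Wanless and Zhang proved a quadratic upper bound, and they showed that for quasigroups the order can exceed $n$. We prove that the maximal order is neither linear nor quadratic. In each of the three classes, and for all admissible $n$, it lies between $n^{3/2-o(1)}$ and $n^{1.9999}$. For the longest cycle of an automorphism on pairs of points we determine the exact exponent, which is $3/2$.
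\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In 1974 Horo\v{s}evski\u{\i}~\cite{Hor} proved that an automorphism of a group of order $n>1$ has order at most $n-1$. Stones asked whether a bound of $n$ holds without the associative law, that is, for the symmetries of quasigroups and Latin squares (see~\cite{SVW}). McKay, Wanless and Zhang~\cite{MWZ} showed that it does not: there are quasigroups of order $n$ with an automorphism of order greater than $n$, the smallest having $n=7034$. They also proved that every autotopism of a Latin square has order $O(n^2)$, and deduced the same bound for automorphisms of Steiner triple systems and of one-factorizations of the complete graph $K_n$. To our knowledge these are the best results to date. They leave two questions open. Does Horo\v{s}evski\u{\i}'s bound survive up to a constant factor? If not, is the quadratic bound of the right order of magnitude?

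The aim of this paper is to answer both questions in the negative, in each case by a power of $n$. We write $|g|$ for the order of $g$.

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. For every sufficiently large $n\equiv1,3\pmod 6$ there is a Steiner triple system on $n$ points with an automorphism $g$ such that $|g|>n^{3/2-\varepsilon}$. The same holds for commutative quasigroups of every sufficiently large order $n$, and for one-factorizations of $K_n$ for every sufficiently large even $n$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $g$ be an automorphism of a quasigroup of order $n$, of a Steiner triple system on $n$ points, or of a one-factorization of $K_n$. Then $|g|\le n^{1.9999}$. More generally, this bound holds for every autotopism of a Latin square of order $n$ in which two of the three components have the same cycle structure.
\end{theorem}

The order of a permutation is at least the length of any of its cycles on ordered pairs. For these cycles the exponent in Theorem~\ref{thm:lower} is exact.

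\begin{theorem}\label{thm:pairs}
In each of the three classes of Theorem~$\ref{thm:lower}$, the greatest length of a cycle of an automorphism on ordered pairs of points is $n^{3/2-o(1)}$, as $n\to\infty$ through admissible values.
\end{theorem}

\begin{remark}
We do not determine the exact exponent for $|g|$ itself, and we have not tried to optimize the number $1.9999$. By Lemma~\ref{lem:cell}, an automorphism of order greater than $n^{3/2}$ would have no cycle of length $|g|$ on ordered pairs. Autotopisms with three different cycle structures are not covered by Theorem~\ref{thm:upper}.
\end{remark}

Our construction has a parallel in the analysis by Guest, Morris, Praeger and Spiga~\cite{GMPS} of affine transformations with large orders or few cycles. There, large orders come from direct sums of cyclic blocks with nearly coprime orders, and the cycles are found by sorting the vectors according to the blocks in which they have a nonzero component (see Claim~3 in~\cite[Section~4]{GMPS}). In a direct sum all such strata are present, and the stratum of full support keeps the order below $n$. To prove Theorem~\ref{thm:lower} we take $3k+2$ blocks of coprime orders, keep only the strata with support of size $2k+2$, and construct a new multiplication on their union. To prove Theorem~\ref{thm:upper} we sort the points of an arbitrary Latin square in the same way. We show that either some stratum involves noticeably more than half of $|g|$, on a logarithmic scale, or many strata are forced to have equal sizes, which gives extra divisibility.

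The quadratic bound corresponds to a single averaging over the points, an argument that goes back to Babai and Seress~\cite{BS}; it is the case $r=0$ of Lemma~\ref{lem:chain}. The case $k=1$ of our construction has the same arithmetic shape as the order found in~\cite{MWZ}, since $7034=1+\sum 7140/q$, summed over $q\in\{3,4,5,7,17\}$.

\section{Notation and preliminary observations}\label{sec:not}

\begin{notation}\label{not}
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item Let $V$ and $\Sigma$ be disjoint sets of size $n$, let $\Omega=V\cup\Sigma$, and let $(x,y)\mapsto xy$ be a Latin square $V\times V\to\Sigma$. The triples $(x,y,xy)$ are its \emph{cells}. Let $g\ne1$ be a permutation of $\Omega$ that preserves $V$ and satisfies $(xy)^g=x^gy^g$.

This covers every case of Theorem~\ref{thm:upper}. For an autotopism, permute the roles of rows, columns and symbols, and relabel. A Steiner triple system is an idempotent quasigroup in which $xy$ is the third point of the block through $x$ and $y$. For a one-factorization, let $xy$ be the factor containing the edge $\{x,y\}$, and let $xx$ be one additional symbol.

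\item A subset of $\Omega$ is \emph{closed} if, whenever it contains two of the three entries of a cell, it contains the third. Intersections of closed sets are closed.

\item Let $\F$ be the set of the fixed-point sets of the permutations $g^{|g|/p}$, for primes $p$ dividing $|g|$. Each $F\in\F$ is a proper, closed, $g$-invariant subset. Let $q_F$ be the product of the $p$-parts of $|g|$ over the primes $p$ that give $F$. The numbers $q_F$ are pairwise coprime with product $|g|$, and $q_F$ divides the length of every cycle outside $F$.

\item The \emph{weight} of $F\in\F$ is $w(F)=\log q_F/\log|g|$. The weight of a subset of $\F$ is the sum of the weights of its members, so $w(\F)=1$. Put $\rho=\log n/\log|g|$. Since every cycle has length at most $n$,
\begin{equation}\label{eq:point}
w(\{F\in\F\mid y\notin F\})\le\rho\qquad\text{for every }y\in\Omega.
\end{equation}

\item For nonempty $X\subseteq\Omega$, the \emph{trace} of $F$ on $X$ is $F\cap X$, and its \emph{density} is $\mu(F)=|F\cap X|/|X|$. The \emph{atoms} of $F_1,\dots,F_r$ in $X$ are the classes of the equivalence relation on $X$ of lying in exactly the same sets $F_i$. We write $a^+=\max\{a,0\}$.
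\end{enumerate}
\end{notation}

We begin with a consequence of the well-known condition on cycle lengths in a cell (see~\cite{SVW}).

\begin{lemma}\label{lem:cell}
Every cycle of $g$ on $V\times V$ has length at most $n^{3/2}$.
\end{lemma}

\begin{proof}
Let $x$, $y$ and $xy$ lie in cycles of lengths $a$, $b$ and $c$. Two entries of a cell determine the third, so the cycle of $(x,y)$ has length $\ell=\lcm(a,b)=\lcm(a,c)=\lcm(b,c)$. Each prime power dividing $\ell$ therefore divides at least two of $a,b,c$, and $\ell^2\le abc\le n^3$.
\end{proof}

The proof of Theorem~\ref{thm:upper} passes to smaller and smaller parts of the square, of the following kind. A \emph{frame} is a nonempty set $X\subseteq\Omega$ partitioned into $g$-invariant \emph{fibres} of equal size, subject to a connectedness condition. Call a triple $(U_1,U_2,U_3)$ of fibres a \emph{square} if $U_1,U_2\subseteq V$ (possibly $U_1=U_2$) and $U_1U_2=U_3$. The condition is that every fibre lies in a square, and that the graph joining fibres in a common square is connected. Thus $\Omega$ is a frame, with fibres $V$ and $\Sigma$. A closed set is \emph{uniform} on $X$ if it meets every fibre.

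\begin{lemma}\label{lem:atoms}
Let $X$ be a frame, and let $F_1,\dots,F_r$ be closed sets whose intersection $F_0$ is uniform on $X$. Then
\begin{itemize}
\item[(a)] each atom of $F_1,\dots,F_r$ meets all fibres in the same number of points;
\item[(b)] each of these atoms has density at least $\mu(F_0)$;
\item[(c)] if $X\cap F_1\cap\dots\cap F_{r-1}\not\subseteq F_r$, then $F_r$ contains at most half of each atom of $F_1,\dots,F_{r-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(U_1,U_2,U_3)$ be a square. Multiplication by a point of $F_0\cap U_1$ is a bijection $U_2\to U_3$ that preserves membership of every $F_i$. There is a similar bijection $U_1\to U_3$, and (a) follows by connectedness. For $y\in U_2$, the set $(F_0\cap U_1)y$ lies in the atom of $y$, which gives (b). In (c), by (a) some $x\in U_1$ lies in $F_1,\dots,F_{r-1}$ but not in $F_r$. For an atom $Y$ of $F_1,\dots,F_{r-1}$, the map $y\mapsto xy$ sends $Y\cap F_r\cap U_2$ injectively into $(Y\setminus F_r)\cap U_3$. Now apply (a).
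\end{proof}

In particular, if $F\in\F$ is uniform on $X$, then $X\cap F$ is a frame, with fibres $U\cap F$. Moreover, if $F$ is uniform with $\mu(F)>1/4$, then two applications of (b) show that
\begin{equation}\label{eq:max}
\text{a closed set containing $F\cap X$ has trace $F\cap X$ or $X$.}
\end{equation}
We call $F\in\F$ \emph{exact} on $X$ if it misses a fibre, or if it is uniform with density $1/2$.

\begin{lemma}\label{lem:exact}
The members of $\F$ that are exact on a given frame have total weight at most $\rho$.
\end{lemma}

\begin{proof}
Let $s\le n$ be the size of the fibres. If $F$ is exact, then $|U\setminus F|\in\{s,s/2\}$ for some fibre $U$. As $U\setminus F$ is a union of cycles, $q_F$ divides $s$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\Omega=X_0\supseteq X_1\supseteq\dots\supseteq X_r$ be frames. Let $\Gamma_i$ consist of the members of $\F$ that contain $X_i$ but not $X_{i-1}$, and let $a_i$ be the largest weight of a member of $\Gamma_i$, with $a_i=0$ if $\Gamma_i$ is empty. Then
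\[
\rho\ge\frac12+\frac12\sum_{i=1}^r\bigl(2a_i-w(\Gamma_i)\bigr)^+.
\]
\end{lemma}

\begin{proof}
Let $\Gamma_{r+1}$ consist of the members of $\F$ not containing $X_r$, and put $a_{r+1}=0$. Starting from $Y_0=\Omega$, we choose for each $i\le r+1$ an atom $Y_i\subseteq Y_{i-1}$ of $\Gamma_1\cup\dots\cup\Gamma_i$ in $\Omega$.

Let $F\in\Gamma_i$. Since $F$ is closed and does not contain $X_{i-1}$, there is $x\in X_{i-1}\cap V$ with $x\notin F$. This point lies in all members of $\Gamma_1\cup\dots\cup\Gamma_{i-1}$, so $y\mapsto xy$ is a bijection from $Y_{i-1}\cap V$ to $Y_{i-1}\cap\Sigma$. The points $y$ and $xy$ are never both in $F$, so $F$ contains at most half of $Y_{i-1}$.

Hence there is $y_i\in Y_{i-1}$ such that the members of $\Gamma_i$ not containing $y_i$ have total weight at least $\max\{w(\Gamma_i)/2,a_i\}$. Let $Y_i$ be the atom of $y_i$. Finally apply~\eqref{eq:point} to $y_{r+1}$.
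\end{proof}

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:pairs}}\label{sec:lower}

Fix $k\ge1$ and put $m=3k+2$. For a positive integer $M$ let
\[
q=M\cdot m!,\qquad q_i=1+(M+i)\,m!\quad(1\le i\le m).
\]
A prime dividing both $q_i$ and $q_j$, with $i\ne j$, would divide $(i-j)m!$ and hence $m!$. So the $q_i$ are pairwise coprime. They are also congruent to $1$ modulo $6$. Asymptotic notation refers to $M\to\infty$, so that $q_i\sim q$.

For $A\subseteq\{1,\dots,m\}$ put $G_A=\bigoplus_{i\notin A}\Z/q_i\Z$. The cyclic group $G=G_\emptyset$ acts on each $G_A$ by translations. A \emph{type} is a $k$-subset of $\{1,\dots,m\}$. We regard the sets $G_A$, for distinct types $A$, as disjoint.

Three distinct types form a \emph{sunflower} if their pairwise intersections coincide. If $A\neq B$ are types and $j=|A\setminus B|$, then the types $C$ that complete a sunflower are obtained by adding to $A\cap B$ any $j$ of the $2k+2-j$ indices outside $A\cup B$. There are $d_j=\binom{2k+2-j}{j}$ of them, and every index outside $A\cup B$ lies in one of them.

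\subsection{Pairs of points of different types}

\begin{lemma}\label{lem:kneser}
Let $j\ge1$, and consider the graph on the $j$-subsets of a set of size at least $3j+2$ in which disjoint subsets are adjacent. The rows of its edge--triangle incidence matrix are linearly independent over $\mathbb{Q}$.
\end{lemma}

\begin{proof}
Let $f$ be a function on the edges with sum zero on every triangle. We must show that $f=0$. Take $j$-subsets $A,A'$ with $|A\cup A'|=j+1$, and put $h(B)=f(A,B)-f(A',B)$ for the $j$-subsets $B$ of the complement of $A\cup A'$. Then $h(B)+h(C)=0$ when $B$ and $C$ are disjoint. The complement has at least $2j+1$ elements, so two sets $B$ differing in one element are disjoint from a common $C$. Hence $h$ is constant, and so $h=0$.

It follows that $f(A,B)$ depends only on $B$, and by symmetry only on $A$. The graph is connected, so $f$ is constant, and therefore zero.
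\end{proof}

\begin{lemma}\label{lem:counts}
There is a positive integer $\lambda_0$, depending only on $k$, with the following property. For each fixed positive multiple $\lambda$ of $\lambda_0$ there are integers $T_{ABC}$, indexed by the unordered sunflowers, such that for all types $A\ne B$, with $j=|A\setminus B|$,
\[
\sum_C T_{ABC}=\lambda|G_{A\cup B}|\qquad\text{and}\qquad T_{ABC}\sim\lambda|G_{A\cup B}|/d_j.
\]
\end{lemma}

\begin{proof}
The equations split according to the set $A\cap B$. On deleting this set, the pairs and sunflowers become the edges and triangles of the graph in Lemma~\ref{lem:kneser}, on a ground set of size $2k+2+j\ge3j+2$. Its incidence matrix has a rational right inverse $\Phi$, independent of $M$. Put $z=q^{2k+2-j}$, and let $e$ be the integer vector with entries $|G_{A\cup B}|-z=o(z)$. Take $T_{ABC}=\lambda\bigl(z/d_j+(\Phi e)_{ABC}\bigr)$, and let $\lambda_0$ be a common denominator of all the numbers $1/d_j$ and all the entries of the matrices $\Phi$.
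\end{proof}

From now on $\lambda$ is a fixed power of $6\lambda_0$, so large that every maximal prime power dividing it is at least $\binom mk$. A \emph{pair orbit} is a $G$-orbit of pairs $\{x,y\}$ with $x\in G_A$ and $y\in G_B$, for distinct types $A,B$. A \emph{triple orbit} is a $G$-orbit of triples whose types form a sunflower. A triple orbit lies over three pair orbits. It covers each of their pairs exactly once, because the stabilizer of $x$ and $y$ is $\bigoplus_{i\in A\cap B}\Z/q_i\Z$, which acts trivially on $G_C$.

\begin{lemma}\label{lem:fold}
For large $M$ there is a list of triple orbits, with repetitions allowed, such that exactly $\lambda$ members of the list lie over each pair orbit.
\end{lemma}

\begin{proof}
Order the types linearly. For $A<B$, the orbit of $(x,y)\in G_A\times G_B$ is determined by the difference $y-x$ computed in $G_{A\cup B}$, and every difference occurs. Consider a sunflower $A<B<C$ and elements $a\in G_{A\cup B}$, $b\in G_{B\cup C}$, $c\in G_{A\cup C}$. These are the differences $y-x$, $z-y$, $z-x$ of some triple provided $a+b=c$ in $G_{A\cup B\cup C}$. Indeed, in each coordinate belonging to $A\cup B\cup C$ at most one difference is prescribed.

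For each sunflower choose a list of $T_{ABC}$ elements $r$ of $G_{A\cup B\cup C}$ that is \emph{balanced}, meaning that the multiplicities of any two group elements differ by at most one. For each $r$ in the list we shall take one triple orbit whose differences project to $r$, $r$ and $2r$. The list of the elements $2r$ is also balanced, since $|G|$ is odd. By the previous paragraph, the three lifts may be chosen independently of one another.

It therefore suffices to solve the following problem for each pair $\{A,B\}$. Put $H=G_{A\cup B}$. For each completion $C$ we are given a balanced list of $T_{ABC}$ elements of the quotient $G_{A\cup B\cup C}$ of $H$. We must lift all these elements to $H$ so that every element of $H$ is obtained $\lambda$ times. This is a transportation problem with integer data. By the integrality theorem for network flows, it is enough to find functions $\varphi_C\colon H\to[0,\infty)$ such that $\sum_C\varphi_C=\lambda$, and such that the sum of $\varphi_C$ over the preimage of each element of $G_{A\cup B\cup C}$ is the multiplicity of that element.

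First spread each multiplicity evenly over the preimage, whose size tends to infinity. By Lemma~\ref{lem:counts} this gives $\varphi_C=\lambda/d_j+o(1)$ uniformly. The error $h=\sum_C\varphi_C-\lambda$ is uniformly $o(1)$ and has sum zero on $H$. Let $i_1,\dots,i_s$ be the coordinates of $H$, and let $h_l$ be obtained by averaging $h$ over the first $l$ of them. Then $h_0=h$ and $h_s=0$, and $h_{l-1}-h_l$ has sum zero along the coordinate $i_l$. For each $l$, subtract $h_{l-1}-h_l$ from one function $\varphi_C$ with $i_l\in C$. This preserves the sums over preimages and removes the error. For large $M$ the functions remain positive.
\end{proof}

Next we reduce the multiplicity from $\lambda$ to $1$. Doing this by inflating points with a linear structure is a device of Wilson~\cite{Wil}; the version here uses interpolation. Let $R$ be a direct product of finite fields of pairwise coprime orders, with $|R|=\lambda$. By the choice of $\lambda$ there are elements $c_A\in R$, one for each type, whose pairwise differences are units. Let $\Lambda$ be the set of the $\lambda^2$ polynomials over $R$ of degree at most one. Put $P_A=G_A\times\Lambda$, with $G$ acting on the first factor.

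\begin{lemma}\label{lem:gdd}
For large $M$ there is a $G$-invariant set of triples on $\bigcup_AP_A$ that covers each pair of points of different types exactly once, and covers no other pair.
\end{lemma}

\begin{proof}
For each pair orbit, label the $\lambda$ members of the list in Lemma~\ref{lem:fold} lying over it bijectively by $R$. A member with types $A,B,C$ thus receives three labels $\gamma_{AB},\gamma_{BC},\gamma_{AC}$. For each triple $\{x,y,z\}$ in that member, take all triples $\{(x,f_A),(y,f_B),(z,f_C)\}$ with
\[
f_A(c_B)+f_B(c_A)=\gamma_{AB},\quad f_B(c_C)+f_C(c_B)=\gamma_{BC},\quad f_A(c_C)+f_C(c_A)=\gamma_{AC}.
\]
Suppose that $(x,f_A)$ and $(y,f_B)$ are given. The value $f_A(c_B)+f_B(c_A)$ selects one member of the list, and this determines $C$ and $z$. The other two equations prescribe $f_C(c_A)$ and $f_C(c_B)$, so they have exactly one solution $f_C$.
\end{proof}

\subsection{Pairs of points of the same type}

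We use two classical existence theorems, both of which can be found in~\cite{CR}. By a theorem of Peltesohn, a cyclic group of order $u\equiv1\pmod6$ carries a translation-invariant Steiner triple system. By a theorem of Hanani, on a set partitioned into at least three parts of size $6$ there is a set of triples that covers each pair from different parts exactly once, and no other pair. The next lemma combines these with the standard exchange of differences for fixed points.

\begin{lemma}\label{lem:fill}
Let $H$ be cyclic of order $u\equiv1\pmod6$, and let $W$ be a set of odd size less than $4u$ on which $H$ acts trivially. There is an $H$-invariant set of triples on $(H\times\Lambda)\cup W$ that covers no pair inside $W$ and covers every other pair exactly once.
\end{lemma}

\begin{proof}
Since $36$ divides $|\Lambda|$, Hanani's theorem applies to $\Lambda$. For each of the resulting triples $(a,b,c)$, written in a fixed order, take
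\begin{equation}\label{eq:ap}
\{(x,a),(x+d,b),(x+2d,c)\}
\end{equation}
for all $x,d\in H$. It remains to treat $(H\times S)\cup W$ for each part $S$ of size $6$.

Regard $S$ as the vertex set of an octahedron. Its twelve edges can be partitioned into four triangles, and also into four perfect matchings. Choose $W_0\subseteq W$ of size $1$ or $3$ with $|W\setminus W_0|=4s$, so that $s\le u-1$. Take the following triples.
\begin{itemize}
\item[(i)] The translates of a Steiner triple system on the $7$ or $9$ points of $(\{0\}\times S)\cup W_0$, in which $W_0$ is a block if $|W_0|=3$. That block is omitted.
\item[(ii)] For each pair $\{a,b\}$ of opposite vertices and each block $\{x,y,z\}$ of Peltesohn's system on $H$, the four triples in $H\times\{a,b\}$ over $\{x,y,z\}$ that use $b$ an even number of times.
\item[(iii)] For each of the four triangles $(a,b,c)$, the triples~\eqref{eq:ap} with $d\ne0$.
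\end{itemize}
These cover the required pairs in $(H\times S)\cup W_0$ exactly once.

For a fixed $d$, the pairs covered in (iii) form one $H$-invariant matching over each edge of the octahedron. So they split into four $H$-invariant perfect matchings of $H\times S$. For $s$ values of $d$, delete the triples in (iii), assign the resulting $4s$ perfect matchings bijectively to the points of $W\setminus W_0$, and join each such point to every pair of its matching.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{thm:lower}$ and~$\ref{thm:pairs}$]
The number $v(M)=\sum_A|P_A|$ is a multiple of $6$, and is an increasing polynomial function of $M$ of degree $2k+2$. Given a large odd $n$, choose $M$ maximal with $v(M)<n$, and let $W$ be a set of $n-v(M)$ points fixed by $G$. Then $|W|\equiv n\pmod6$ and $|W|=O(M^{2k+1})$, so Lemma~\ref{lem:fill} applies with $H=G_A$ for every type $A$. Together with Lemma~\ref{lem:gdd}, this gives a $G$-invariant set of triples on $n$ points that covers each pair not inside $W$ exactly once, and no pair inside $W$.

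If $n\equiv1,3\pmod6$, add any Steiner triple system on $W$ to obtain a Steiner triple system on $n$ points. For arbitrary odd $n$, identify $W$ with $\Z/|W|\Z$ and put $xy=(x+y)/2$ on $W$. Elsewhere put $xx=x$, and let $xy$ be the third point of the triple through $x$ and $y$. This is a commutative idempotent quasigroup of order $n$. Adjoining a fixed point $\infty$ as an identity, and redefining $xx=\infty$, gives a commutative quasigroup of order $n+1$. The edge sets $\{\{x,y\}\mid xy=z\}$, for $z\ne\infty$, form a one-factorization of $K_{n+1}$.

A generator $g$ of $G$ is an automorphism of each of these structures. If $A$ and $B$ are disjoint types, then a pair in $P_A\times P_B$ has trivial stabilizer in $G$. So $g$ has order $|G|$, and it has a cycle of that length on ordered pairs. Now $|G|\sim q^{3k+2}$ and $n=O(q^{2k+2})$, and $(3k+2)/(2k+2)\to3/2$ as $k\to\infty$. This proves Theorem~\ref{thm:lower} and, together with Lemma~\ref{lem:cell}, Theorem~\ref{thm:pairs}.
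\end{proof}

\begin{remark}
When $|W|=1$, the automorphism has $\lambda^2\binom mk+1$ cycles, a number independent of $M$. So, for each $\varepsilon>0$, orders greater than $n^{3/2-\varepsilon}$ occur for infinitely many $n$ among automorphisms with a bounded number of cycles.
\end{remark}

\section{Closed sets of density close to one half}\label{sec:dense}

We return to Notation~\ref{not}. Throughout this section $X$ is a frame, and traces and densities are taken on $X$ unless we say otherwise.

\begin{lemma}\label{lem:two}
Let $F,F'\in\F$ be uniform, with distinct traces and with densities in $(2/5,1/2]$, not both equal to $1/2$. Then $F\cap F'$ is uniform, and $F$ contains at most half of $X\cap F'$ and at most half of $X\setminus F'$.
\end{lemma}

\begin{proof}
Suppose that $F\cap F'$ is not uniform. Being closed, it misses two of the three entries of some square $(U_1,U_2,U_3)$. The argument is symmetric in the three positions, so assume that it misses $U_2$ and $U_3$. Let $s=|U_1|$. By Lemma~\ref{lem:atoms}(a), each of $U_2$ and $U_3$ has exactly $\ell=(1-\mu(F)-\mu(F'))s>0$ points outside $F\cup F'$.

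Multiplication by a point of $U_2\setminus(F\cup F')$ sends $U_1\cap F\cap F'$ into $U_3\setminus(F\cup F')$. Multiplication by a point of $U_2\cap F'$ sends $(U_1\cap F)\setminus F'$ into the same set. Hence $\mu(F)s\le2\ell$, that is, $3\mu(F)+2\mu(F')\le2$. This is a contradiction.

By~\eqref{eq:max} we have $X\cap F'\not\subseteq F$, so the remaining assertions follow from Lemma~\ref{lem:atoms}(c).
\end{proof}

Put $\theta=7/15$, and call $F\in\F$ \emph{dense} if it is uniform and $\theta<\mu(F)<1/2$. If $F'$ is dense and $\mu(F)>\theta$ in Lemma~\ref{lem:two}, then
\begin{equation}\label{eq:fifth}
\mu(F\cap F')\ge\mu(F)-\frac{1-\mu(F')}2>\frac15
\qquad\text{and}\qquad
\frac{\mu(F\cap F')}{\mu(F')}\ge\frac12-\frac{1/2-\mu(F)}{\mu(F')}>\frac37.
\end{equation}
Three dense sets $F_1,F_2,F_3$ form a \emph{line} if $X$ has a partition into nonempty sets $Y_0,Y_1,Y_2,Y_3$ with $F_i\cap X=Y_0\cup Y_i$. We call $Y_0$ the \emph{core} and $Y^*=X\setminus Y_0$ the \emph{rim} of the line. This is the configuration familiar from groups that are unions of three proper subgroups.

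\begin{lemma}\label{lem:twins}
Let $F_1,F_2,F_3$ be dense, with distinct traces. If $F_1$ and $F_2$ have the same trace on $X\cap F_3$, then $F_1,F_2,F_3$ form a line.
\end{lemma}

\begin{proof}
Let $Y_0$ be the common trace. By Lemma~\ref{lem:two} and~\eqref{eq:fifth}, it meets every fibre and has density greater than $1/5$. So $F_1,F_2,F_3$ have at most four atoms, by Lemma~\ref{lem:atoms}(b). The set $Y_0$ and the traces of $F_1\setminus F_2$, $F_2\setminus F_1$ and $F_3\setminus Y_0$ are nonempty by~\eqref{eq:max}, and they are four distinct atoms. Hence they partition $X$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $F_1,F_2,F_3$ form a line with core $Y_0$ and rim $Y^*$. Let $F,F'\in\F$ be uniform, with densities in $(\theta,1/2]$ and with traces different from those of $F_1,F_2,F_3$. Then
\begin{itemize}
\item[(a)] $1/5<\mu(Y_0)<1/4$; the sets $Y_0$ and $Y^*$ are frames, with fibres $U\cap Y_0$ and $U\cap Y_i$ $(1\le i\le3)$ respectively; and $F_1,F_2,F_3$ are exact on $Y^*$;
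\item[(b)] on each of $Y_0$ and $Y^*$, the set $F$ is uniform with density at most $1/2$;
\item[(c)] if $F$ and $F'$ have distinct traces on $X$ but the same trace on $Y_0$, and their density on $Y_0$ exceeds $\theta$, then $F$ is exact on $Y^*$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:two} and~\ref{lem:atoms}(a), each of $Y_0,\dots,Y_3$ meets all fibres equally. If $(U_1,U_2,U_3)$ is a square and $\{i,j,l\}=\{1,2,3\}$, then
\begin{equation}\label{eq:petals}
(U_1\cap Y_i)(U_2\cap Y_j)\subseteq U_3\cap Y_l,
\end{equation}
because such a product lies in neither $F_i$ nor $F_j$. Hence $Y_1,Y_2,Y_3$ have equal size. Writing $\delta=\mu(F_1)$, we get $\mu(Y_i)=(1-\delta)/2<4/15$ and $\mu(Y_0)=(3\delta-1)/2\in(1/5,1/4)$. The squares given by~\eqref{eq:petals} connect all the new fibres inside $U_1\cup U_2\cup U_3$, so $Y^*$ is a frame. Each $F_i$ misses the fibres $U\cap Y_j$ with $j\neq i$. The set $Y_0$ is a frame because $F_1\cap F_2$ is uniform. This proves (a).

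For (b), first note that $Y_0\not\subseteq F$. Otherwise, by Lemma~\ref{lem:atoms}(b), the sets $F_1,F_2,F_3,F$ would have only the four atoms $Y_0,\dots,Y_3$, and the density of $F$ would force its trace to be some $Y_0\cup Y_i$.

Now work in the frame $X\cap F_i$, and take $j\ne i$. By Lemma~\ref{lem:two} and~\eqref{eq:fifth}, both $F$ and $F_j$ are uniform there, with densities in $(3/7,1/2]$. Their traces differ, and the density of $F_j$ is $(3\delta-1)/(2\delta)<1/2$. So Lemma~\ref{lem:two} applies in this frame. It shows that $F$ is uniform on $Y_0$, and contains at most half of $Y_0$ and at most half of $Y_i$. Since $3/7>1/4$, the set $F$ meets $Y_i$, and then it meets every $U\cap Y_i$ by Lemma~\ref{lem:atoms}(a). This proves (b).

In (c), every atom of $F_1,F_2,F_3,F,F'$ has density greater than $\theta/5=7/75$. Since $\mu(Y_i)<20/75$, each $Y_i$ contains at most two atoms. By~\eqref{eq:max}, some $Y_i$ with $i\ge1$ meets $F\setminus F'$, and by (b) it also meets $F'$. So $F\cup F'$ contains $Y_i$. Each of $F$ and $F'$ contains at most half of $Y_i$, and hence exactly half. By~\eqref{eq:petals}, multiplication by a point of $F\cap U_2\cap Y_j$ shows that $|F\cap Y_l|\ge|F\cap Y_i|$. So $F$ contains exactly half of each of $Y_1,Y_2,Y_3$.
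\end{proof}

\begin{remark}\label{rem:persist}
A set that is exact on $X$ remains exact when $X$ is replaced by the trace of a dense set, or by the core or the rim of a line. This is clear if it misses a fibre. If it is uniform with density $1/2$, then by Lemmas~\ref{lem:two} and~\ref{lem:line}(b) it is uniform on the new frame. It contains at most half of the new frame and at most half of the rest of $X$, so it contains exactly half of each.
\end{remark}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We must show that $\rho\ge1/1.9999$. Write $\rho=1/2+\sigma$, so that $\sigma\ge0$ by Lemma~\ref{lem:chain}. We construct a random chain of frames and apply Lemmas~\ref{lem:exact} and~\ref{lem:chain} to it. Put $\eta=1/140$ and $\beta=2/9$.

\subsection{A random chain of frames}

At each time $t\ge0$ we have a frame $X$ and a collection of disjoint subsets of $\F$, the \emph{active classes}. The members of an active class $\A$ are dense on $X$ and have a common trace, whose density we denote by $\mu(\A)$. Distinct active classes have distinct traces.

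Initially $X=\Omega$ and the active classes are the singletons $\{F\}$ with $F$ dense. Each other member of $\F$ is discarded. It is discarded \emph{as exact} if it is exact. Otherwise its density is at most $\theta$, and it is discarded \emph{as thin}. There are three moves.

\begin{itemize}
\item[(R)] As soon as an active class $\A$ satisfies $t\,w(\A)\ge\eta$, it \emph{retires} and ceases to be active.
\item[(S)] If (R) does not apply and some three active classes form a line, we choose one such line and \emph{split} at once. The frame is replaced by the core $Y_0$ with probability $\mu(Y_0)$, and by the rim otherwise. The three classes cease to be active. If the rim is chosen, they are discarded as exact.
\item[(C)] While neither (R) nor (S) applies, time runs and each active class $\A$ is \emph{cut} at rate $w(\A)\mu(\A)$, by independent exponential clocks. When $\A$ is cut, the frame is replaced by the trace of $\A$, and $\A$ ceases to be active.
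\end{itemize}

After a split or a cut, the other active classes are uniform on the new frame with density at most $1/2$, by Lemmas~\ref{lem:line}(b) and~\ref{lem:two}. We discard those of density $1/2$ as exact, and those of density at most $\theta$ as thin. Among the rest, we merge classes with equal traces. Every move reduces the number of active classes, and none is left after time $\eta/\min_Fw(F)$. So the process ends after boundedly many moves.

Classes can merge only when a core is chosen. For a cut this follows from Lemma~\ref{lem:twins}, as no line is present among the active classes. For a rim, two distinct dense traces differ on a set of density greater than $\theta$, by Lemma~\ref{lem:two}, and such a set cannot lie inside the core.

Call $F$ a \emph{survivor} if the singleton $\{F\}$ retires. Call $F$ \emph{lost} if, at a split where the core is chosen, $\{F\}$ is an active class that belongs to the line or is merged. Let $W_{\rm s}$, $W_{\rm l}$, $W_{\rm c}$, $W_{\rm e}$ and $W_{\rm t}$ be the total weights of the members of $\F$ that are, respectively, survivors, lost, cut, discarded as exact and discarded as thin. By the previous paragraph every member is counted at least once. By Remark~\ref{rem:persist}, those discarded as exact are exact on the last frame, so Lemma~\ref{lem:exact} applies to them. Thus
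\begin{equation}\label{eq:total}
W_{\rm s}+W_{\rm l}+W_{\rm c}+W_{\rm e}+W_{\rm t}\ge1,\qquad W_{\rm e}\le\rho.
\end{equation}

\subsection{Three claims}

\medskip\noindent\emph{Claim $1$:} $\E W_{\rm l}\le\frac13\E W_{\rm e}$ and $\E W_{\rm c}\le\eta/2$.

\begin{proof}[Proof of Claim $1$]
Just before a split, let $z$ be the total weight of the active classes that belong to the line or would be merged if the core were chosen. With probability less than $1/4$ the core is chosen, and weight at most $z$ is lost. Otherwise all these classes are discarded as exact, by Lemma~\ref{lem:line}(a) and (c). Summing conditional expectations over the splits gives the first inequality.

Fix $F$. Let $\A_t$ be its class at time $t$, and let $T$ be the time at which it ceases to be active. The weight $w(\A_t)$ is nondecreasing and is less than $\eta/t$ for $0<t<T$. So it is at most $\eta/T$ throughout this interval. The probability that $F$ is cut is therefore $\E\int_0^Tw(\A_t)\mu(\A_t)\,dt\le\eta/2$.
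\end{proof}

\medskip\noindent\emph{Claim $2$:} $\E W_{\rm t}\le30\sigma+15\eta/2$.

\begin{proof}[Proof of Claim $2$]
Attach to each $F$ a number $d_F$, initially its density on $\Omega$. At a cut or a split, reset $d_F$ to the density on the new frame if $F$ was active just before the move, except that at a split the members of the three classes of the line keep their old values. Let $\Psi=\sum_Fw(F)d_F$. Averaging~\eqref{eq:point} over $\Omega$ shows that initially $\Psi\ge1-\rho=1/2-\sigma$.

A split does not change the conditional expectation of $\Psi$, because the core and the rim are chosen with probabilities proportional to their sizes. Write $\chi_\A$ for the indicator function of the trace of $\A$, viewed as a random variable on $X$ with the uniform distribution. Cutting $\A$ changes the density of $\A'$ by $\operatorname{Cov}(\chi_\A,\chi_{\A'})/\mu(\A)$. So the cuts change $\Psi$ at the expected rate
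\[
\sum_{\A,\A'}w(\A)w(\A')\operatorname{Cov}(\chi_\A,\chi_{\A'})
=\operatorname{Var}\Bigl(\sum_\A w(\A)\chi_\A\Bigr)\ge0,
\]
where the sums are over the active classes. Hence the final value of $\Psi$ has expectation at least $1/2-\sigma$.

At the end, $d_F=1$ if $F$ was cut, $d_F\le1/2-1/30$ if $F$ was discarded as thin, and $d_F\le1/2$ otherwise. (A set that is not uniform on $\Omega$ misses $V$ or $\Sigma$, so it too has density at most $1/2$.) Therefore
\[
\tfrac12-\sigma\le\tfrac12+\tfrac12\E W_{\rm c}-\tfrac1{30}\E W_{\rm t},
\]
and Claim~1 completes the proof.
\end{proof}

\medskip\noindent\emph{Claim $3$:} $2\sigma\ge\theta\beta\eta\,\E\bigl(W_{\rm s}-\beta(1-W_{\rm e})-W_{\rm t}\bigr)$.

\begin{proof}[Proof of Claim $3$]
Suppose that $\{F\}$ is active at time $t$. Its \emph{twins} are the other members of $\F$ with the same trace on the current frame. Let $u_t(F)$ be their total weight. If $\{F\}$ is cut at time $t$, then by~\eqref{eq:max} the corresponding set $\Gamma_i$ in Lemma~\ref{lem:chain} consists of $F$ and its twins. So this step contributes at least $(w(F)-u_t(F))^+$ to the sum in that lemma. The cut happens at rate at least $\theta w(F)$. Taking expectations, we get $2\sigma\ge\theta\,\E J$, where
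\[
J=\int_0^\infty\sum_{\{F\}\text{ active}}w(F)\bigl(w(F)-u_t(F)\bigr)^+\,dt .
\]

We bound $J$ from below for each run of the process. A survivor $F$ is an active singleton throughout $0\le t<\eta/w(F)$. We keep only the terms with $F$ a survivor and $t<\tau_F$, where $\tau_F=\beta\eta/w(F)$. If there were no twins, these terms would contribute $\sum w(F)^2\tau_F=\beta\eta W_{\rm s}$.

A twin of an active singleton is not active, does not contain the frame and is not exact. So it has either retired or been discarded as thin. We estimate the two resulting losses separately.

First consider the pairs $(F,t)$ for which $F$ has a retired twin. A class $\A$ retires no earlier than time $\eta/w(\A)$. Its members have a common trace at all later times, so at any one time they are twins of at most one active singleton. For $t<\tau_F$ we have $w(F)<\beta\eta/t$. Omitting all these pairs therefore costs at most
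\[
\sum_{\A\text{ retired}}\int_{\eta/w(\A)}^\infty\Bigl(\frac{\beta\eta}t\Bigr)^2dt
=\beta^2\eta\sum_{\A\text{ retired}}w(\A)\le\beta^2\eta(1-W_{\rm e}).
\]

For a survivor $F$, let $\Delta_F$ be the set of all twins that $F$ has at times $t<\tau_F$ when it has no retired twin. The members of $\Delta_F$ were discarded as thin. We show that the sets $\Delta_F$ are pairwise disjoint. Suppose that the same set is counted for $F$ at time $t$, and for a survivor $F'\ne F$ at time $t'\ge t$. Equality of traces persists, so $F$ and $F'$ have the same trace at time $t'$. Then $F$ is no longer active, so it has retired. Thus $F'$ has a retired twin at time $t'$, a contradiction.

The loss on the remaining pairs $(F,t)$ is therefore at most $\sum_Fw(F)w(\Delta_F)\tau_F\le\beta\eta W_{\rm t}$. Hence $J\ge\beta\eta\bigl(W_{\rm s}-\beta(1-W_{\rm e})-W_{\rm t}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:upper}$]
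By~\eqref{eq:total} and Claims~1 and~2,
\begin{align*}
\E\bigl(W_{\rm s}-\beta(1-W_{\rm e})-W_{\rm t}\bigr)
&\ge1-\beta-\bigl(\tfrac43-\beta\bigr)\rho-\E W_{\rm c}-2\E W_{\rm t}\\
&\ge\frac29-\frac{10}9\sigma-60\sigma-\frac{31}2\eta\ \ge\ \frac19-62\sigma.
\end{align*}
Since $\theta\beta\eta/2=1/2700$, Claim~3 gives $2700\sigma\ge1/9-62\sigma$, and so $\sigma>1/25000$. Thus $\rho>0.50004$, and $|g|=n^{1/\rho}\le n^{1.9999}$.
\end{proof}

\end{document}
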